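\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kb}{\overline K}
\newcommand{\Zp}{\widehat{\mathbb Z}_{p'}}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Character Theory of Infinite Monoids over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda, Quoos and Steinberg described, over any field, when two elements of a finite monoid have the same character values and which functions the characters span. We extend both descriptions to all monoids, again over any field.

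For finitely generated monoids we also give criteria in terms of finite quotients. The criterion for finite monoids remains valid verbatim in the profinite completion precisely when the field is finite, contains an infinite algebraic extension of a finite field, or contains an imaginary abelian number field. A local-global principle covers the remaining fields as well. We give applications to virtual characters and to zeta functions of rational series.
\end{abstract}
\maketitle

\section{Introduction}

The complex characters of finite monoids have been understood since the work of McAlister~\cite{McA} and of Rhodes and Zalcstein~\cite{RZ}, and the characters of finite groups over an arbitrary field since that of Berman~\cite{Berman}. Masuda, Quoos and Steinberg~\cite{MQS} united the two theories. The purpose of this paper is to remove the finiteness hypothesis from their main theorem.

Let $K$ be a field of characteristic $p\geq0$. Elements $a,b$ of a monoid $M$ are \emph{character equivalent} over $K$ if they have the same trace in each finite dimensional representation of $M$ over $K$. By \cite[Theorem~2.12]{MQS}, for finite $M$ this happens if and only if
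\begin{equation}\label{finite}
\begin{gathered}
xyx=x,\qquad yxy=y,\qquad yx=a^\omega,\qquad xy=b^\omega,\\
xa^{\omega+1}_{p'}y=(b^{\omega+1}_{p'})^j
\end{gathered}
\end{equation}
for some $x,y\in M$ and some exponent $j$ by which a Galois automorphism over $K$ acts on roots of unity. Here $a^\omega$ is the idempotent power of $a$, and $a^{\omega+1}_{p'}$ is the $p$-regular part of $a^\omega a$ (all of it if $p=0$). The same theorem says that the irreducible characters are a basis of the functions constant on the equivalence classes.

Beyond finite monoids, the results known to us concern special classes and algebraically closed fields. Kudryavtseva and Mazorchuk~\cite{KM} treated complex characters of regular epigroups with finite $\mathcal D$-classes. Bass and Lubotzky~\cite{BL} showed that complex characters separate the conjugacy classes of a finitely generated group if and only if finite quotients do; see also~\cite{LLM}. That rational characters separate semisimple conjugacy classes is classical for connected semisimple groups~\cite{St} and holds for all complex linear algebraic groups~\cite[Proposition~2.5]{EG}. The corresponding question for reductive monoids was studied by Renner~\cite{Renner}.

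We prove in Theorem~\ref{main} that the whole of \cite[Theorem~2.12]{MQS} has an extension to every monoid and every field. The $p$-regular part becomes the semisimple part, the power $j$ becomes the action of a Galois automorphism on eigenvalues, and $x,y$ are found in the Zariski closures of the linear images of $M$. The counting argument of~\cite{MQS} is not available here, and our proof uses neither Berman's theorem nor the finite case.

When $M$ is finitely generated, one would like to read \eqref{finite} literally in the profinite completion of $M$. We determine exactly the fields for which this always gives the right answer (Corollary~\ref{fields}). They include $\Q(i)$, the $\ell$-adic fields and the finite fields, but not $\Q$, $\mathbb R$ or $\mathbb F_q(t)$. The only obstruction comes from the exponents $j$ that are rational numbers. Theorem~\ref{fg} gives the corrected criterion over every field, together with a second criterion that involves only representations over finite fields.

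As an application, we show that over a perfect field a central representative function is a linear combination of characters as soon as this is true on each cyclic submonoid. This has consequences for virtual characters and for zeta functions in the sense of Berstel and Reutenauer~\cite{BRzeta}. Linear combinations of characters of free monoids were studied by Reutenauer~\cite{Reut} by means of the syntactic algebra, a tool that we borrow. We claim no novelty for our descriptions of the span of the characters in the case of a free monoid and an algebraically closed field.

\section{Characters of arbitrary monoids}\label{s:general}

Fix an algebraic closure $\Kb$ of $K$ and let $\Gamma$ be the profinite group $\Aut(\Kb/K)$. A \emph{representation} of degree $r$ is a monoid homomorphism to the $r\times r$ matrices over a field, and its \emph{character} is its trace. We write $\Sp x$ for the multiset of eigenvalues of a matrix $x$. The coefficients of a characteristic polynomial are, up to sign, traces on exterior powers. Hence character equivalent elements have the same eigenvalues in each representation.

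\begin{definition}
Let $\mu$ be an endomorphism of the group $\Kb^*$ and put $\mu(0)=0$. For $x\in M_r(\Kb)$, let $x^{[\mu]}$ be the operator that acts as the scalar $\mu(\lambda)$ on the generalized $\lambda$-eigenspace of $x$, for each $\lambda$. We write $x_s$ for $x^{[\mu]}$ when $\mu$ is the identity, and $x^\omega$ when $\mu$ is trivial. We call $x$ \emph{semisimple} if $x=x_s$.
\end{definition}

In particular, $x^{[\sigma]}$ is defined for $\sigma\in\Gamma$, and $\Tr(x^{[\sigma]})=\sigma(\Tr x)$. We stress that $\sigma$ is applied to the eigenvalues of $x$, not to its entries. We have $x^{[\mu]}=P(x)$ for any polynomial $P$ that is congruent to $\mu(\lambda)$ modulo $(X-\lambda)^r$ for all $\lambda\in\Sp x$. So the operation makes sense in any finite dimensional $\Kb$-algebra and commutes with algebra homomorphisms.

An \emph{algebraic monoid} will mean a Zariski closed submonoid of some $M_r(\Kb)$, with no assumption of connectedness or regularity. A representation of it over $\Kb$ is \emph{rational} if its entries are regular functions, and then its character is also called rational.

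\begin{lemma}\label{closure}
If $N$ is an algebraic monoid and $x\in N$, then $x^{[\mu]}\in N$. Moreover, $\varphi(x^{[\mu]})=\varphi(x)^{[\mu]}$ for each rational representation $\varphi$ of $N$.
\end{lemma}
\begin{proof}
A polynomial vanishing on $N$ can be written as $\ell\circ\rho$, where $\ell$ is linear and $\rho(z)=\bigoplus_{k=0}^d z^{\otimes k}$. Since $\mu$ is multiplicative, $\rho(x^{[\mu]})=\rho(x)^{[\mu]}$. This is a linear combination of the $\rho(x^n)$ with $n\geq 0$, so it is annihilated by $\ell$. Thus $x^{[\mu]}\in N$. For the second assertion, apply the first to the algebraic monoid $\{z\oplus\varphi(z)\mid z\in N\}$.
\end{proof}

A function $f$ on a monoid or an algebra is \emph{central} if $f(xy)=f(yx)$ for all $x,y$.

\begin{lemma}\label{trace}
Let $\A$ be a finite dimensional $\Kb$-algebra. The characters $\chi_1,\ldots,\chi_k$ of its pairwise non-isomorphic simple modules are linearly independent. Each central linear form $f$ on $\A$ agrees on all semisimple elements with a linear combination of them.
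\end{lemma}
\begin{proof}
There are primitive idempotents $e_1,\ldots,e_k$ with $\chi_i(e_j)=\delta_{ij}$ such that every primitive idempotent is conjugate to one of them. This gives independence. The forms $f$ and $\sum_i f(e_i)\chi_i$ agree on primitive idempotents, hence on all idempotents. Finally, a semisimple element is a linear combination of idempotents.
\end{proof}

We need three facts about algebraic groups. The first two follow from \cite[Theorem~9.2 and Proposition~9.3]{Borel}. The third is a standard consequence of Haboush's theorem~\cite[Appendix to Chapter~1]{MFK}; one passes from the identity component to $G$ by multiplying the finitely many conjugates of an invariant function.

\begin{theorem}\label{facts}
Let $G$ be a linear algebraic group over $\Kb$ and let $s\in G$ be semisimple.
\begin{enumerate}[i)]
\item The conjugacy class of $s$ is closed.
\item If $U$ is a closed connected unipotent normal subgroup, then each element of $U$ has the form $usu^{-1}s^{-1}z$ with $u,z\in U$ and $zs=sz$.
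\item If the identity component of $G$ is reductive, then for any two distinct closed conjugacy classes there is a central regular function equal to $0$ on the first and to $1$ on the second.
\end{enumerate}
\end{theorem}

Over $\mathbb C$, the next lemma is contained in \cite[Proposition~2.5]{EG}. We give a proof that is valid in all characteristics.

\begin{lemma}\label{groups}
Let $s,t$ be semisimple elements of a linear algebraic group $G$ over $\Kb$. If all rational characters of $G$ agree on $s$ and $t$, then $s$ and $t$ are conjugate.
\end{lemma}
\begin{proof}
Suppose first that the identity component of $G$ is reductive. A central regular function has the form $f\circ\varphi$, where $\varphi$ is a rational representation and $f$ is a central linear form on the algebra spanned by $\varphi(G)$. By Lemma~\ref{trace}, it agrees on $s$ and $t$. So $s$ and $t$ are conjugate by i) and iii) of Theorem~\ref{facts}.

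In general, let $U_0\supseteq U_1\supseteq\cdots\supseteq U_n=1$ be the derived series of the unipotent radical. By the first case, applied to $G/U_0$, a conjugate of $t$ lies in $U_0s$. Suppose that $t\in U_is$ and compute in $G/U_{i+1}$, where $U_i/U_{i+1}$ is abelian. Applying ii) to $ts^{-1}$ gives $t=usu^{-1}z=u(sz)u^{-1}$ with $z$ unipotent and commuting with $s$. As $t$ is semisimple, $z=1$. Thus a conjugate of $t$ lies in $U_{i+1}s$, and we finish by induction.
\end{proof}

Let $N\subseteq M_r(\Kb)$ be an algebraic monoid, let $V=\Kb^r$ and let $e\in N$ be an idempotent. Then $eNe$ is an algebraic monoid acting on $eV$. Write $\delta$ for the determinant on $eV$. The set $G_e=\{g\in eNe\mid\delta(g)\neq0\}$ is a closed submonoid of $GL(eV)$. It is a group, since for $g\in G_e$ the descending chain of closed sets $g^nG_e$ stabilizes. The following lemma uses the coinduction construction familiar from finite monoids.

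\begin{lemma}\label{extend}
For each rational representation $\pi$ of $eNe$ on a space $U$, there is a rational representation of $N$ on a space $W$ with $eW\cong U$ as representations of $eNe$. Consequently, if $\chi$ is a rational character of $G_e$, then $\delta$ and $\delta^k\chi$, for large $k$, extend to rational characters of $N$.
\end{lemma}
\begin{proof}
Let $W$ be the span of the maps $h_{v,u}\colon N\to U$ given by
\begin{equation}\label{coind}
h_{v,u}(z)=\pi(ezve)u\qquad(v\in N,\ u\in U).
\end{equation}
These are polynomial maps of bounded degree, so $W$ is finite dimensional. The rule $(nh)(z)=h(zn)$ defines a rational representation of $N$ on $W$, with $nh_{v,u}=h_{nv,u}$. Since $eh_{v,u}=h_{1,\pi(eve)u}$, the injective map $u\mapsto h_{1,u}$ has image $eW$. It commutes with the action of $eNe$, which proves the first assertion. Note that elements of $eNe$ have the same trace on $W$ as on $eW$.

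Now let $\rho$ be a rational representation of $G_e$. For large $k$, the entries of $\delta^k\rho$ are restrictions of polynomials divisible by $\delta$. Extending $\delta^k\rho$ by zero on the ideal $eNe\setminus G_e$ therefore gives a rational representation of $eNe$. Apply the first assertion to it and to $\delta$.
\end{proof}

\begin{theorem}\label{algebraic}
Let $s,t$ be semisimple elements of an algebraic monoid $N$. Then all rational characters of $N$ agree on $s$ and $t$ if and only if there are $x,y\in N$ with
\[xyx=x,\quad yxy=y,\quad yx=s^\omega,\quad xy=t^\omega,\quad xsy=t.\]
\end{theorem}
\begin{proof}
If $x,y$ exist, then $\chi(t)=\chi(syx)=\chi(s)$ for each character $\chi$. Conversely, assume that the rational characters agree, and put $e=s^\omega$ and $e'=t^\omega$. In each rational representation $s$ and $t$ have the same eigenvalues, so $e$ and $e'$ have the same rank by Lemma~\ref{closure}.

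Construct $W$ from $\pi=\delta$ as in \eqref{coind}. Since $eW\neq0$, also $e'W\neq0$. This means that $g=eze've$ belongs to $G_e$ for some $z,v\in N$. Put $x_0=e've$ and $y_0=g^{-1}eze'$. Then $y_0x_0=e$. Hence $x_0y_0$ is an idempotent of $e'Ne'$ whose rank is that of $e$, and so that of $e'$. It follows that $x_0y_0=e'$.

Thus $x_0$ and $y_0$ induce inverse isomorphisms between $eV$ and $e'V$, and $t'=y_0tx_0$ is a semisimple element of $G_e$. Each rational character $\chi$ of $N$ satisfies $\chi(t')=\chi(te')=\chi(s)$. By Lemma~\ref{extend}, we have $\delta(s)=\delta(t')\neq0$, and then all rational characters of $G_e$ agree on $s$ and $t'$. Lemma~\ref{groups} provides $h\in G_e$ with $hsh^{-1}=t'$. The elements $x=x_0h$ and $y=h^{-1}y_0$ are as required.
\end{proof}

The field $K$ enters through the next lemma, which is proved by tensor induction.

\begin{lemma}\label{descent}
Let $a,b$ be character equivalent over $K$ in a monoid $M$. Then there is a single $\sigma\in\Gamma$ such that $\chi(a)=\sigma(\chi(b))$ for all characters $\chi$ of representations of $M$ over finite extensions of $K$ in $\Kb$.
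\end{lemma}
\begin{proof}
Each $\chi$ imposes a closed condition on $\sigma$. By compactness, it suffices to treat finitely many characters $\chi_1,\ldots,\chi_k$. If $p>0$, then raising all matrix entries to the power $p^n$ replaces $\chi_i$ by the character $\chi_i^{p^n}$ and does not change the condition. So we may assume that the $\chi_i$ are afforded by representations $\varphi_i$ over a finite Galois extension $L/K$, with group $G$. Let $\varphi_0$ be the trivial representation, with character $\chi_0=1$, and let $\varphi=\varphi_0\oplus\cdots\oplus\varphi_k$ act on $L^d=V_0\oplus\cdots\oplus V_k$.

Let $M$ act on $W=\bigotimes_{\tau\in G}L^d$, the action on the factor $\tau$ being obtained by applying $\tau$ to the entries of $\varphi$. The group $G$ acts semilinearly on $W$: the element $\gamma$ is applied to the coordinates of the factor $\tau$, and the result is moved to the factor $\gamma\tau$. These actions commute. Both preserve the grading of $W$ that records how many factors lie in each $V_i$. By Galois descent, each graded piece is obtained by extension of scalars from a representation over $K$. The characters of the pieces are the coefficients of the polynomial
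\[Q_m(Y_0,\ldots,Y_k)=\prod_{\tau\in G}\Bigl(Y_0+\sum_{i=1}^k\tau(\chi_i(m))Y_i\Bigr),\]
viewed as functions of $m\in M$. Hence $Q_a=Q_b$. By unique factorization, the factor of $Q_a$ indexed by $1$ equals the factor of $Q_b$ indexed by some $\tau$. Any extension $\sigma\in\Gamma$ of $\tau$ will do.
\end{proof}

To describe the span of the characters, we need the right notion of class function. Recall that $f\colon M\to K$ is \emph{representative} if $f=\ell\circ\varphi$ for a representation $\varphi\colon M\to M_r(K)$ and a linear form $\ell$. Extend $\ell$ to $M_r(\Kb)$ and put $f(m^{[\sigma]})=\ell(\varphi(m)^{[\sigma]})$. This does not depend on $(\varphi,\ell)$, because for any two choices one polynomial $\sum c_nX^n$ computes both operators, and both values are then $\sum c_nf(m^n)$.

\begin{definition}
A \emph{$K$-class function} on $M$ is a central representative function $f\colon M\to K$ such that $f(m^{[\sigma]})=f(m)$ for all $m\in M$ and $\sigma\in\Gamma$. For $\sigma=1$ the condition reads $f(m_s)=f(m)$.
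\end{definition}

Call an irreducible representation $\varphi$ over $K$ \emph{separable} if it is completely reducible over $\Kb$. Its \emph{reduced character} $\psi_\varphi$ is the sum of the characters of its distinct irreducible constituents over $\Kb$. By the theory of separable algebras~\cite[Chapter~X]{CR}, the constituents are defined over a finite Galois extension, form one $\Gamma$-orbit, and occur with a common multiplicity, the Schur index. So $\psi_\varphi$ is $K$-valued, and the character of $\varphi$ is the Schur index times $\psi_\varphi$. Inequivalent irreducible representations have no common constituent, since some element of $KM$ acts as $1$ in one and as $0$ in the other.

If $K$ is perfect, then every irreducible representation is separable and its Schur index is non-zero in $K$, because a perfect field of characteristic $p>0$ has no central division algebra of degree divisible by $p$~\cite[Chapter~VII]{Albert}. In that case, reduced and ordinary irreducible characters differ by non-zero scalars.

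We are ready for our first main result. For a representation $\varphi\colon M\to M_r(K)$, let $N_\varphi$ be the Zariski closure of $\varphi(M)$ in $M_r(\Kb)$. It is an algebraic monoid.

\begin{theorem}\label{main}
For any monoid $M$, any field $K$ and $a,b\in M$, the following are equivalent:
\begin{enumerate}[a)]
\item $a$ and $b$ are character equivalent over $K$;
\item for each representation $\varphi$ over $K$ one has $\varphi(a)\equiv\varphi(b)$, where $\equiv$ is the equivalence relation on $N_\varphi$ generated by
\begin{enumerate}[i)]
\item $xy\equiv yx$,
\item $x\equiv x_s$,
\item $x\equiv x^{[\sigma]}$ for $x$ semisimple and $\sigma\in\Gamma$;
\end{enumerate}
\item there is $\sigma\in\Gamma$ such that, for each representation $\varphi$ over $K$, some $x,y\in N_\varphi$ satisfy
\begin{enumerate}[i)]
\item $xyx=x$, $yxy=y$,
\item $x\varphi(a)_sy=\varphi(b)^{[\sigma]}$,
\item $yx=\varphi(a)^\omega$, $xy=\varphi(b)^\omega$.
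\end{enumerate}
\end{enumerate}
Moreover, the reduced characters of the inequivalent separable irreducible representations are a basis of the space of $K$-class functions. If $K$ is perfect, so are the irreducible characters.
\end{theorem}
\begin{proof}
Assume a) and take $\sigma$ from Lemma~\ref{descent}. A rational representation of $N_\varphi$ is given by finitely many polynomials, so its composite with $\varphi$ has entries in a finite extension of $K$. By Lemma~\ref{closure}, its character $\chi$ satisfies
\[\chi(\varphi(a)_s)=\chi(\varphi(a))=\sigma(\chi(\varphi(b)))=\chi(\varphi(b)^{[\sigma]}).\]
Theorem~\ref{algebraic} now yields c). If c) holds, then
\[\varphi(a)\equiv\varphi(a)_syx\equiv x\varphi(a)_sy=(\varphi(b)_s)^{[\sigma]}\equiv\varphi(b)_s\equiv\varphi(b),\]
which is b). The $\Gamma$-orbit of the trace is constant on $\equiv$-classes, and the traces of $\varphi(a)$ and $\varphi(b)$ lie in $K$. So b) implies a).

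We turn to the basis. The reduced characters are independent by Lemma~\ref{trace}. Each $\psi_\varphi$ comes from a central linear form on the $K$-span of $\varphi(M)$, and $\psi_\varphi(m^{[\sigma]})=\sigma(\psi_\varphi(m))=\psi_\varphi(m)$. Hence it is a $K$-class function.

Conversely, let $f\neq0$ be a $K$-class function and extend it linearly to $KM$. The set $I=\{x\in KM\mid f(xKM)=0\}$ is a two-sided ideal of finite codimension. The bilinear form $f(xy)$ is non-degenerate on $\A=KM/I$, and so on $\overline\A=\Kb\otimes_K\A$. By Lemma~\ref{trace}, $f$ agrees on semisimple elements with a combination $g=\sum c_\chi\chi$ of the irreducible characters of $\overline\A$. For $m\in M$ we obtain
\[f(m)=f(m_s)=g(m_s)=g(m).\]
Thus $f=g$ on $\overline\A$. In particular, $f$ vanishes on the radical of $\overline\A$, which is therefore zero by non-degeneracy.

So $\A$ is separable and is split by a finite Galois extension $L/K$. Each $c_\chi$ is the value of $f$ at a primitive idempotent of $L\otimes_K\A$, and so lies in $L$. For $\sigma\in\Gamma$ and $m\in M$,
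\[\sum_\chi c_\chi\,\sigma(\chi(m))=f(m^{[\sigma]})=f(m)=\sigma(f(m))=\sum_\chi\sigma(c_\chi)\,\sigma(\chi(m)).\]
By independence, $c_\chi=c_{\sigma\chi}=\sigma(c_\chi)$. The coefficients therefore lie in $K$ and are constant on $\Gamma$-orbits. That is, $f$ is a $K$-linear combination of reduced characters.
\end{proof}

\begin{remark}\label{recover}
Let $M$ be finite. Then $N_\varphi=\varphi(M)$, which is $M$ itself for the regular representation. One has $m_s=m^{\omega+1}_{p'}$, and $m^{[\sigma]}=(m^{\omega+1}_{p'})^j$ if $\sigma$ raises the eigenvalues of $m$ to the power $j$. Every function is representative, so the $K$-class functions are the functions constant on $\equiv$-classes. The irreducible characters are non-zero~\cite[Theorem~2.9]{MQS}. Expanding one of them in the above basis and comparing constituents shows that it is a multiple of a reduced character. Hence Theorem~\ref{main} specializes to \cite[Theorem~2.12]{MQS} over every field.
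\end{remark}

\begin{remark}\label{division}
Reduced characters cannot be avoided. Let $D$ be a central division algebra of degree $p>0$ over $K$ and let $M=D^*$. The reduced trace is a $K$-class function. As an irreducible character over $\Kb$, it occurs in each representation over $K$ with multiplicity divisible by $p$. So it is not in the span of the characters over $K$.
\end{remark}

\section{Finitely generated monoids}\label{s:fg}

In this section $M$ is finitely generated and $\widehat M$ is its profinite completion, the inverse limit of its finite quotients. Let $\Zp$ be the inverse limit of the rings $\Z/n\Z$ with $n\geq1$ not divisible by $p$. The action of $\Gamma$ on roots of unity defines a continuous homomorphism $\Gamma\to\Zp^*$, whose image we call $T$. For $m\in\widehat M$ and $j\in\Zp$, the elements $m^\omega$ and $(m^{\omega+1}_{p'})^j$ of $\widehat M$ are defined through the finite quotients.

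\begin{definition}
For $a,b\in M$ and $j\in T$, write $a\approx_jb$ if \eqref{finite} holds in $\widehat M$ for some $x,y\in\widehat M$.
\end{definition}

\begin{lemma}\label{compact}
One has $a\approx_jb$ for some $j\in T$ if and only if the images of $a$ and $b$ in each finite quotient of $M$ are character equivalent over $K$.
\end{lemma}
\begin{proof}
The triples $(x,y,j)$ that satisfy \eqref{finite} in a given finite quotient form a closed subset of $\widehat M\times\widehat M\times T$. By \cite[Theorem~2.12]{MQS}, or by Remark~\ref{recover}, it is non-empty exactly when the images are character equivalent. These sets form a downward directed family, so compactness applies.
\end{proof}

Call $j\in\Zp^*$ \emph{rational} if $uj=v$ for some non-zero integers $u,v$. Comparing valuations shows that the rational units are $\pm1$ if $p=0$, and $\pm p^k$ with $k\in\Z$ if $p>0$. The power $\lambda^j$ of $\lambda\in\Kb^*$ thus makes sense if $j$ is rational, and also if $\lambda$ is a root of unity. We put $0^j=0$.

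We shall use that the maximal ideals of a finitely generated domain $R$ have finite residue fields and intersect in zero. We also need the Chebotarev density theorem in the following form~\cite[Chapter~9]{Serre}, which includes the classical case of global fields.

\begin{theorem}\label{cheb}
Let $R$ be an infinite finitely generated domain with fraction field $E$, and let $E'/E$ be a finite Galois extension. Then each conjugacy class of $\Gal(E'/E)$ is the Frobenius class at a Zariski dense set of maximal ideals of $R$ (at which $R$ is normal and $E'$ is unramified).
\end{theorem}

The next lemma is the arithmetic heart of this section. Its combination of Kummer theory and Chebotarev's theorem is familiar from the support problem~\cite{CS}, and the claim in its proof is essentially due to Schinzel~\cite{Schinzel}. Hanany~\cite{Hanany} has recently used reduction of algebraic numbers at primes to constrain a profinite exponent arising from hyperbolic $3$-manifolds.

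\begin{lemma}\label{kummer}
Let $R$ be a finitely generated domain of characteristic $p$, let $\beta,\alpha_1,\ldots,\alpha_k\in R^*$ and let $j\in\Zp^*$. Suppose that for each maximal ideal $\m$ there is an index $i$ with $(\beta\bmod\m)^j=\alpha_i\bmod\m$. If $\beta$ is not a root of unity, then $j$ is rational.
\end{lemma}
\begin{proof}
We first reduce to a subring of a global field. Let $R_0$ be the subring generated by $\beta$. By \cite[Proposition~5.23]{AM}, there is $0\neq c\in R_0$ such that every homomorphism from $R_0$ to an algebraically closed field that does not kill $c$ extends to $R$. If $p>0$, or if $\beta$ is algebraic over $\Q$, then the fraction field of $R_0$ is global and we extend the inclusion of $R_0$ in its algebraic closure. Otherwise $R_0$ is a polynomial ring over $\Z$, and we map it to $\overline\Q$ by sending $\beta$ to a large integer. Replacing $R$ by its image, we may assume that its fraction field $F$ is global.

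Let $U$ be the group of $S$-units of $F$, where $S$ is a finite set of places so large that $\beta,\alpha_1,\ldots,\alpha_k\in U$. As $U$ is finitely generated, there is a homomorphism $\nu\colon U\to\Z$ with $\nu(\beta)\neq0$. Let $w$ be the number of roots of unity in $F$. Fix $n\geq 1$ not divisible by $p$ and a primitive $n$th root of unity $\xi$, and put $E=F(\xi)$.

\begin{claim}
If $x\in U$ is an $n$th power in $E$, then $n$ divides $w\nu(x)$.
\end{claim}
\begin{proof}
Write $x=y^n$ with $y\in E$. For $\tau\in\Gal(E/F)$, choose an integer $t_\tau$ with $\tau(\xi)=\xi^{t_\tau}$. Each element of this abelian group multiplies $y$ by a power of $\xi$, and therefore fixes $z=\tau(y)y^{-t_\tau}$. So $z\in F$. Since $z^n=x^{1-t_\tau}$, we have $z\in U$, and $n$ divides $(t_\tau-1)\nu(x)$. Hence $n$ divides $w'\nu(x)$, where $w'$ is the greatest common divisor of $n$ and all the $t_\tau-1$. Finally, $\xi^{n/w'}$ has order $w'$ and is fixed by each $\tau$, so $w'$ divides $w$.
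\end{proof}

By the claim and Kummer theory, there is $\gamma\in\Gal(E(U^{1/n})/E)$ with $\gamma(x^{1/n})=\xi^{w\nu(x)}x^{1/n}$ for all $x\in U$. Infinitely many primes of $E$ have Frobenius element $\gamma$. Choose such a prime $\mathfrak p$ that does not divide $n$, does not lie over $S$, and has $R$ in its valuation ring. If its residue field has $q$ elements, then
\[x^{(q-1)/n}\equiv\xi^{w\nu(x)}\pmod{\mathfrak p}\qquad(x\in U).\]
The kernel of reduction on $R$ is a maximal ideal, and $\xi$ has order $n$ modulo $\mathfrak p$. The hypothesis therefore gives
\[w\nu(\beta)j\equiv w\nu(\alpha_i)\pmod n\]
for some $i$. One index $i$ works for all $n$: if each $i$ failed for some $n_i$, then all would fail for $n_1\cdots n_k$. Thus $w\nu(\beta)j=w\nu(\alpha_i)$ in $\Zp$, and $j$ is rational.
\end{proof}

For $j=1$, the proof of the next lemma is Mal'cev's reduction argument, as used in~\cite{BL}.

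\begin{lemma}\label{spectrum}
Let $a\approx_jb$ and let $\varphi$ be a representation of $M$ over $\Kb$. If $j$ is not rational, then each non-zero eigenvalue of $\varphi(b)$ is a root of unity. In all cases, $\Sp\varphi(a)=(\Sp\varphi(b))^j$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\ldots,\alpha_r$ and $\beta_1,\ldots,\beta_r$ be the eigenvalues of $\varphi(a)$ and $\varphi(b)$. Choose a finitely generated subring $R\subseteq\Kb$ containing the entries of all matrices in $\varphi(M)$, these eigenvalues, and the inverses of the non-zero ones.

Let $\m$ be a maximal ideal of $R$. Then \eqref{finite} holds in the finite image of $M$ in $M_r(R/\m)$. In this image $(b^{\omega+1}_{p'})^j=b^z$ for a positive integer $z$, which we may take congruent to $j$ modulo $|(R/\m)^*|$. Similarly, $a^{\omega+1}_{p'}$ has the same eigenvalues as $a$. Since $xa^{\omega+1}_{p'}y$ and $a^{\omega+1}_{p'}yx=a^{\omega+1}_{p'}$ have the same characteristic polynomial,
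\begin{equation}\label{charpoly}
\prod_i(X-\overline{\alpha}_i)=\prod_i(X-\overline{\beta}_i^{\,j}),
\end{equation}
where bars denote reduction modulo $\m$. The first assertion follows from Lemma~\ref{kummer}, applied to each non-zero $\beta_i$ and the non-zero eigenvalues of $\varphi(a)$.

In all cases, then, the powers $\beta_i^j\in\Kb$ are defined. Enlarge $R$ to contain them. The reduction of $\beta_i^j$ is $\overline\beta_i^{\,j}$, and the maximal ideals intersect in zero. So \eqref{charpoly} gives the second assertion.
\end{proof}

Our second main result describes character equivalence in two ways, with no restriction on the field.

\begin{theorem}\label{fg}
For a finitely generated monoid $M$, any field $K$ and $a,b\in M$, the following are equivalent:
\begin{enumerate}[a)]
\item $a$ and $b$ are character equivalent over $K$;
\item there is $j\in T$ such that $a\approx_jb$ and, in case $j$ is rational, $(\Sp\varphi(b))^j=\Sp\varphi(b)$ for each representation $\varphi$ over $K$;
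\item for each $r\geq1$ and each finitely generated subring $R\subseteq K$, there is a maximal ideal $\m$ of $R$ such that $a$ and $b$ have the same trace in all representations $M\to M_r(R/\m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume a). Lemma~\ref{compact} provides $j$ with $a\approx_jb$. By Lemma~\ref{spectrum}, $(\Sp\varphi(b))^j=\Sp\varphi(a)=\Sp\varphi(b)$ for each $\varphi$ over $K$, so b) holds.

Assume b) and let $\varphi$ be a representation over $K$. By Lemma~\ref{spectrum}, a) will follow once we know that $(\Sp\varphi(b))^j=\Sp\varphi(b)$. For rational $j$ this is given. Otherwise, the non-zero eigenvalues of $\varphi(b)$ are roots of unity. On them the power $j$ is induced by an element of $\Gamma$, which preserves $\Sp\varphi(b)$ because $\varphi(b)$ has entries in $K$.

Suppose next that a) fails, say $\chi(a)\neq\chi(b)$ for the character of $\varphi\colon M\to M_r(K)$. Let $R$ be generated by the entries of the matrices in $\varphi(M)$ and by $(\chi(a)-\chi(b))^{-1}$. Every reduction of $\varphi$ modulo a maximal ideal of $R$ separates the traces of $a$ and $b$. So c) implies a).

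It remains to deduce c) from a). If $K$ is finite, then $R$ is a subfield and we take $\m=0$. Let $K$ be infinite, and take $\sigma$ from Lemma~\ref{descent}. As $M$ is finitely generated, that lemma applies to all representations over $\Kb$. There is also a finitely generated commutative ring $B$ whose homomorphisms to any field $k$ correspond to the representations $M\to M_r(k)$: it is generated by the entries of one generic matrix for each generator, subject to the relations of $M$. Let $u,v\in B$ be the traces of $a,b$, and consider
\[Y=\{\chi(b)\mid\chi\text{ a character of degree $r$ over $\Kb$},\ \chi(a)\neq\chi(b)\}.\]
By Chevalley's theorem, $Y$ is a constructible subset of the affine line, so it is finite or cofinite. Since $\chi(a)=\sigma(\chi(b))$, no element of $Y$ is fixed by $\sigma$. In particular, $Y$ misses the infinite set $K$, and so is finite.

The set $Y$ is stable under all automorphisms of $\Kb$. Hence the separable polynomial $g=\prod_{y\in Y}(X-y)$ has coefficients in the prime field $P$. By the Nullstellensatz, $(u-v)g(v)$ is nilpotent in $B\otimes\Kb$, and so in $B\otimes P$. We are free to enlarge $R$, since a maximal ideal of the larger ring contracts to a maximal ideal whose residue field is a subfield. After inverting an integer if $p=0$, we may therefore assume that $g\in R[X]$ and that $(u-v)g(v)$ is nilpotent in $B\otimes R$.

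There is a maximal ideal $\m$ such that $g$ has no root in $R/\m$. If $R$ is finite, take $\m=0$. Otherwise, apply Theorem~\ref{cheb} to the splitting field of $g$ over the fraction field of $R$. It gives $\m$, not containing the discriminant of $g$, whose Frobenius class contains the restriction of $\sigma$. The roots of $g$ in $R/\m$ correspond to the roots fixed by $\sigma$, and there are none. Now each character $\chi$ of degree $r$ over $R/\m$ satisfies $(\chi(a)-\chi(b))g(\chi(b))=0$, and so $\chi(a)=\chi(b)$.
\end{proof}

We can now say exactly when the criterion for finite monoids needs no correction. Let $C\subseteq\Kb$ be the field generated by all roots of unity and put $K_0=K\cap C$. If $p=0$, then $K_0$ is the largest abelian extension of $\Q$ in $K$. If $p>0$, it is the algebraic closure of $\mathbb F_p$ in $K$.

\begin{cor}\label{fields}
The following conditions on a field $K$ are equivalent:
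\begin{enumerate}[a)]
\item in every finitely generated monoid, $a$ and $b$ are character equivalent over $K$ if and only if $a\approx_jb$ for some $j\in T$, that is, if and only if they are character equivalent over $K$ in every finite quotient;
\item the same holds in the infinite cyclic group;
\item $K$ is finite, or $p>0$ and $K_0$ is infinite, or $p=0$ and $K_0$ is not real.
\end{enumerate}
\end{cor}
\begin{proof}
We have $T\cong\Gal(C/K_0)$. If $p=0$, then $-1\in T$ exactly when $K_0$ is real. If $p>0$, then $-p^k\notin T$, since inversion is not additive on $C$. Also, for $k\neq0$, we have $p^k\in T$ exactly when $K_0\subseteq\mathbb F_{p^{|k|}}$.

Assume c). If $K$ is infinite, then $1$ is the only rational element of $T$. If $K$ is finite, then each power $j\in T$ acts on all of $\Kb$ as an element of $\Gamma$. In both cases, the condition on eigenvalues in Theorem~\ref{fg} is automatic. This gives a), which trivially implies b).

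Suppose that c) fails, and let $b$ generate an infinite cyclic group. If $p=0$, put $j=-1$ and $\lambda=2$. If $p>0$, put $j=|K_0|$ and let $\lambda\in K$ be transcendental over $\mathbb F_p$. Then $j\in T$ and $b^j\approx_jb$, but the character $b^n\mapsto\lambda^n$ separates $b^j$ from $b$. So b) fails.
\end{proof}

In characteristic zero, only one exponent ever needs attention. We record the case of the rationals, where $T=\widehat\Z^*$. The case of the reals is the same with $T=\{\pm1\}$.

\begin{cor}
Elements $a,b$ of a finitely generated monoid are character equivalent over $\Q$ if and only if one of the following holds:
\begin{enumerate}[i)]
\item $a\approx_jb$ for some $j\in\widehat\Z^*\setminus\{-1\}$;
\item $a\approx_{-1}b$, and in each representation over $\Q$ the multiset of non-zero eigenvalues of $b$ is invariant under inversion.
\end{enumerate}
\end{cor}

\begin{remark}
Finite generation cannot be dropped from Theorem~\ref{fg} for any infinite field $K$. Indeed, $SL_2(K)$ has a non-constant character and no non-trivial finite quotient.
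\end{remark}

\section{Virtual characters}

We return to arbitrary monoids. Apart from being central and representative, a $K$-class function is constrained only on cyclic submonoids. This leads to a result in the spirit of Artin's induction theorem.

\begin{theorem}\label{cyclic}
Let $M$ be a monoid, $K$ a perfect field and $k$ a subfield of $K$. A function $f\colon M\to K$ is a $k$-linear combination of characters over $K$ if and only if
\begin{enumerate}[i)]
\item $f$ is central and representative;
\item for each $m\in M$, the sequence $(f(m^n))_{n\geq1}$ is a $k$-linear combination of sequences $(\Tr(B^n))_{n\geq1}$ with $B$ a square matrix over $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is clear. Assume i) and ii), and write $f=\ell\circ\varphi$. Given $m\in M$, we have
\[f(m^n)=\sum_{\lambda\in Y}c_\lambda\lambda^n\qquad(n\geq1)\]
with $Y\subseteq\Kb^*$ finite and $c_\lambda\in k$. For $\sigma\in\Gamma$, the Chinese remainder theorem gives a polynomial $P$ with $P(\varphi(m))=\varphi(m)^{[\sigma]}$ and $P(\lambda)=\sigma(\lambda)$ for $\lambda\in Y\cup\{0\}$. Then
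\[f(m^{[\sigma]})=\sum_\lambda c_\lambda P(\lambda)=\sigma(f(m))=f(m).\]
By Theorem~\ref{main}, $f=\sum_id_i\chi_i$ with $d_i\in K$ and $\chi_i$ the character of a representation $\varphi_i$ over $K$.

Fix a $k$-linear projection $\pi\colon K\to k$. For $m$ as above, let $n_{i\lambda}$ be the multiplicity of $\lambda$ in $\Sp\varphi_i(m)$. Distinct non-zero geometric sequences are linearly independent, so $\sum_id_in_{i\lambda}\in k$ for all $\lambda\neq0$. This sum therefore equals $\sum_i\pi(d_i)n_{i\lambda}$. Multiplying by $\lambda$ and summing gives $f(m)=\sum_i\pi(d_i)\chi_i(m)$, as required.
\end{proof}

The reduced trace in Remark~\ref{division} satisfies i) and ii), with $B$ the companion matrix of the reduced characteristic polynomial. So the hypothesis that $K$ is perfect cannot be omitted.

A \emph{virtual character} is an integral combination of characters. Taking $k$ to be the prime field gives the following complement to \cite[Theorem~3.2]{MQS}.

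\begin{cor}\label{virtual}
Let $K$ be perfect and let $f\colon M\to K$ be a central representative function that restricts to a virtual character of each cyclic submonoid. If $p>0$, then $f$ is a virtual character. If $p=0$, then a positive integer multiple of $f$ is a virtual character.
\end{cor}

\section{An application: zeta functions of rational series}

Let $A$ be a finite alphabet and let $K$ have characteristic zero. Identify $f\colon A^*\to K$ with the series $\sum_wf(w)w$. By Sch\"utzenberger's theorem~\cite{BRbook}, the series is rational exactly when $f$ is representative. Define the zeta function of $f$, and its local zeta function at a word $w$, by
\[\zeta_f=\exp\Bigl(\sum_{n\geq1}\frac{X^n}{n}\sum_{|u|=n}f(u)\Bigr),\qquad
\zeta_{f,w}=\exp\Bigl(\sum_{n\geq1}\frac{X^n}{n}f(w^n)\Bigr).\]
Berstel and Reutenauer~\cite{BRzeta} showed that the characteristic function of a regular cyclic language is a virtual character, and deduced that its zeta function is rational. Such a function is central, and its local zeta functions are $1$ or $1/(1-X)$. For general rational series we have the following criterion.

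\begin{theorem}
A rational series $f$ is a $\Q$-linear combination of characters of $A^*$ over $K$ if and only if it is central and each $\zeta_{f,w}$ has a positive power in $K(X)$. In this case, $\zeta_f$ has a positive power in $K(X)$.
\end{theorem}
\begin{proof}
For a square matrix $B$ one has
\[\exp\Bigl(\sum_{n\geq1}\frac{X^n}{n}\Tr(B^n)\Bigr)=\frac1{\det(1-XB)}.\]
Every polynomial over $K$ with constant term $1$ is such a determinant. So the condition on the $\zeta_{f,w}$ is condition ii) of Theorem~\ref{cyclic} for $k=\Q$, which proves the first assertion. The zeta function of the character of $\varphi$ is $1/\det(1-X\sum_{a\in A}\varphi(a))$, and $\zeta_{f+g}=\zeta_f\zeta_g$. This proves the second.
\end{proof}

\begin{remark}
The power is needed even if all local zeta functions are rational. Let $A=\{a,b\}$, and let $f(w)=2$ if each letter occurs an even number of times in $w$, and $f(w)=0$ otherwise. This is half the regular character of the Klein four-group, pulled back to $A^*$. It restricts to a character of each cyclic submonoid, and yet $\zeta_f=(1-4X^2)^{-1/2}$. In particular, $f$ is not a virtual character, so the multiple in Corollary~\ref{virtual} is needed as well.
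\end{remark}

\end{document}
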